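\documentclass[a4paper,10pt,oneside]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{braket}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Var}{Var}

\title{The optimal open clock and the emergence of $\tau\Delta E=2\pi\hbar$ from temporal precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A clock with $N$ levels that obeys a Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) equation cannot tick deterministically. We determine how close it can come. The mean $\tau$ and the standard deviation $\sigma$ of its tick time always satisfy $\sigma\geq\tau/2N$, and the constant is asymptotically attained. The maximal precision $\tau^2/\sigma^2$ is therefore $(4+o(1))N^2$, whereas the best previous upper bound was $(2\pi e+o(1))N^2$. We then show that the optimum is rigid. Every sequence of clocks that attains it has the same limiting tick distribution and evolves, locally in time, as 't Hooft's cogwheel. If all its jumps are ticks, its energy levels fill a band uniformly, with a mean spacing $\Delta E$ such that $\tau\Delta E/2\pi\to\hbar$. The cyclic dynamics, the uniform spectrum and the relation for $\hbar$, which Chilla imposes on the ideal classical clock, thus become consequences of optimality. Finally, we construct clocks that keep their phase across ticks and reach a long-time precision of order at least $N^4/(\ln N)^8$, beyond that of every clock that resets at each tick.
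\end{abstract}

\section{Introduction}
\label{intro}

An observer knows the time only through records, and records are produced by a physical system. A theory that includes the observer must therefore say what such a system can do. If it is finite and receives no timing signal from outside, the regularity of its ticks is limited by the number of its states. One may then ask where the limit lies, and what a clock must look like in order to reach it.

V.~Chilla~\cite{Chilla} has recently described an \emph{ideal classical clock} as an open system whose states all commute with its Hamiltonian. He assumes an equally spaced spectrum, introduces a deterministic cyclic regime modeled on the cogwheel of G.~'t Hooft~\cite{tHooft}, and identifies $\hbar$ with $\tau\Delta E/2\pi$ by requiring the classical and quantum frequencies to agree. The relation between the cyclic regime and the generator of the dynamics is left open. As we shall see, that regime does not solve the classical master equation, so these three properties need another foundation.

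We find one in the theory of ticking clocks~\cite{Woods2021,Silva}, where a clock is rated by its \emph{precision} $R=\tau^2/\sigma^2$. Classical clocks with $N$ states obey $R\leq N$~\cite{AldousShepp}. Woods, Silva, P\"utz, Stupar and Renner~\cite{WSPSR} constructed quantum clocks with $R\geq N^{2-\varepsilon}$, and Yang and Renner~\cite{YangRenner} proved by an entropic argument that $R\leq(2\pi e+o(1))N^2$. Olamaei et al.~\cite{Olamaei} have since optimized small clocks numerically, and note that the optimal quantum process is unknown. In applied probability, Battagliola and Peralta~\cite{BP} have constructed concentrated matrix-exponential densities which, once realized as tick densities, give $R=(4-o(1))N^2$.

In this work we prove that $R\leq4N^2$ for every $N$ and every GKSL clock, which closes the gap between the constants $4$ and $2\pi e\approx17.1$. We then characterize the clocks that approach this bound. Nothing is assumed about their spectrum, yet the cogwheel dynamics is forced on them and, when every jump is a tick, so is the relation $\tau\Delta E=2\pi\hbar$. We also show that the quadratic law concerns single intervals only: over many ticks, a clock that preserves information between cycles can do almost quadratically better.

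Section~\ref{frame} defines the clock and examines the Boolean case. Section~\ref{bound} proves the bound, statement (I), and Section~\ref{optimal} its sharpness, statement (II). Section~\ref{cog} derives the cogwheel and the relation for $\hbar$, statements (III) and (IV). Section~\ref{memory} treats the long-time precision, statement (V). Section~\ref{concl} discusses the scope of the results.

\section{The ticking clock in the bipartite framework}
\label{frame}

We first fix the model, which is the standard one~\cite{Woods2021,Silva}, and then locate the classical clock of~\cite{Chilla} within it.

\subsection{Clockwork and register}

A clock consists of a \emph{clockwork}, with Hilbert space of dimension $N$, and a classical \emph{register} that counts ticks. The clockwork obeys a time-independent GKSL equation~\cite{GKS,Lindblad} with Hamiltonian $\hat H$ and two kinds of jump operators. The \emph{ticks} $J_j$ advance the register, while the \emph{silent} jumps $L_k$ do not. With $\Gamma=\sum_jJ_j^\dagger J_j$, the unnormalized state in the absence of a tick is $\rho_t=e^{t\mathfrak L_0}[\rho_0]$, where
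\begin{equation}
\mathfrak L_0[\rho]=-\frac i\hbar[\hat H,\rho]+\sum_k\Big(L_k\rho L_k^\dagger-\frac12\{L_k^\dagger L_k,\rho\}\Big)-\frac12\{\Gamma,\rho\}.
\end{equation}
The time $T$ of the first tick has density
\begin{equation}
f(t)=\tr\Gamma\rho_t=-\frac{d}{dt}\tr\rho_t ,
\end{equation}
with mean $\tau$ and variance $\sigma^2$. The initial state $\rho_0$ is arbitrary, so the same description applies to every later interval between ticks. We assume that the clock eventually ticks from every state, so that $e^{t\mathfrak L_0}$ decays exponentially.\footnote{If this holds only for $\rho_0$, restrict the clockwork to the span of the supports of the $\rho_t$. The operators on this subspace are invariant under $e^{t\mathfrak L_0}$ and decay, and the dimension can only decrease.}

\subsection{The Boolean clockwork}

In~\cite{Chilla} the clockwork is itself Boolean: its states are diagonal in the energy basis. The populations then obey a Pauli equation $d\vec p/dt=\mathfrak W\vec p$ with rates $W_{ij}\geq0$. The deterministic regime is characterized there by the vanishing of the relaxation rates $\alpha_k$ in the eigenvalues $-\alpha_k+i\omega_k$ of $\mathfrak W$. However,
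\begin{equation}
\sum_k\alpha_k=-\tr\mathfrak W=\sum_{i\neq j}W_{ij},
\end{equation}
so that \emph{a Boolean clock without relaxation does not move}. Quantitatively, its tick time is the absorption time of a Markov chain with $N$ transient states, and hence $R\leq N$~\cite{AldousShepp}. Moreover, rescaling $\hat H$ at fixed rates changes $\Delta E$ but not $\tau$, so the Pauli equation implies no relation between them. From now on we require only the register to be Boolean.

\section{Residual time and the limit on precision}
\label{bound}

The proof of the classical bound in~\cite{AldousShepp} uses the mean time that remains before absorption. Its quantum counterpart is an operator with at most $N$ eigenvalues, and the argument below exploits this discreteness.\footnote{A Hermitian time operator also underlies the recent bounds of Narula~\cite{Narula}, which concern a different figure of merit and clocks without a Hamiltonian.}

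Let $F(s)=e^{s\mathfrak L_0^*}[\Gamma]\geq0$, where $\mathfrak L_0^*$ is the adjoint generator. Since $\mathfrak L_0^*[I]=-\Gamma$, we have
\begin{equation}
\int_0^\infty F(s)\,ds=I,\qquad \tr\rho_tF(s)=f(t+s).
\label{cov}
\end{equation}
We define the \emph{residual time} $X$ and its excess variance $V$ by
\begin{equation}
\begin{aligned}
X&\doteq\int_0^\infty sF(s)\,ds,\\
V&\doteq\int_0^\infty(s-X)F(s)(s-X)\,ds=\int_0^\infty s^2F(s)\,ds-X^2 .
\end{aligned}
\label{XV}
\end{equation}
Both operators are positive. Let $0\leq t\leq\tau$ and $\zeta=\tau-t$. Splitting the variance at time $t$ and using~\eqref{cov} gives the exact identity
\begin{equation}
\sigma^2=\int_0^t(\tau-r)^2f(r)\,dr+\tr\rho_t(X-\zeta)^2+\tr\rho_tV ,
\label{identity}
\end{equation}
whose first term is at least $\zeta^2(1-\tr\rho_t)$.

Let $x_1\leq\dots\leq x_N$ be the eigenvalues of $X$, with orthonormal eigenvectors $e_1,\dots,e_N$. Put $y_0=0$ and $y_k=\min(x_k,\tau)$. Since $x_N\geq\tr\rho_0X=\tau$, we have $y_N=\tau$. For $\zeta\in[0,\tau]$ we also have $|x_k-\zeta|\geq|y_k-\zeta|$. Equation~\eqref{identity} therefore yields
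\begin{equation}
\sigma^2\geq(1-\tr\rho_t)\,\zeta^2+\tr\rho_t(X-\zeta)^2\geq\min_{0\leq k\leq N}(y_k-\zeta)^2 .
\end{equation}
Choosing for $\zeta$ the midpoint of two consecutive values, we find
\begin{equation}
y_k-y_{k-1}\leq2\sigma,\qquad k=1,\dots,N.
\label{gaps}
\end{equation}
These $N$ gaps add up to $\tau$, and we have proved the following.

\medskip\noindent\textbf{(I)} \emph{Every GKSL clock with $N$ levels satisfies}
\begin{equation}
\sigma\geq\frac{\tau}{2N},\qquad\text{\emph{that is,}}\qquad R\leq4N^2 .
\label{main}
\end{equation}

The mean residual time decreases continuously from $\tau$ toward zero, but $X$ has only $N$ values with which to represent it. Halfway between two of them, it is uncertain by at least half the gap.

\section{The optimal clock}
\label{optimal}

We now show that the constant in~\eqref{main} cannot be improved. The tick density we use is a variant of that of Battagliola and Peralta~\cite{BP}: a sine window, multiplied by a factor that suppresses its tails and by a logarithmically growing damping. We replace their cosine power by a Chebyshev factor, which gives an explicit rate and will serve again in Section~\ref{memory}.

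\subsection{Realization of a tick amplitude}

We use the shift model of a contraction semigroup~\cite{NagyFoias}. Let the clockwork be the subspace of $L^2(0,\infty)$ spanned by $N$ distinct decaying complex exponentials, and let $g_0$ be any unit vector in it. The operator $K=d/dt$ preserves this subspace and satisfies $\langle g|K+K^\dagger|g\rangle=-|g(0)|^2$. Take no silent jumps, and set
\begin{equation}
\hat H=\frac{i\hbar}{2}(K-K^\dagger),\qquad Jg=g(0)\,g_0,\qquad\rho_0=\ket{g_0}\bra{g_0}.
\end{equation}
Then $K=-i\hat H/\hbar-J^\dagger J/2$ generates the evolution between ticks, and $e^{tK}g_0=g_0(\cdot+t)$. Hence $f(t)=|g_0(t)|^2$: \emph{the normalized squared modulus of any sum of $N$ decaying exponentials is the tick density of a clock with $N$ levels}.

\subsection{Saturation of the bound}

For even $r$ and $0<\epsilon<\pi$, let $\mathsf T_r$ be the Chebyshev polynomial and define the Dolph window~\cite{Dolph}
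\begin{equation}
Q_{r,\epsilon}(\theta)\doteq\frac{\mathsf T_r\big(\cos(\theta/2)/\cos(\epsilon/2)\big)}{\mathsf T_r\big(1/\cos(\epsilon/2)\big)} .
\end{equation}
This is an even trigonometric polynomial of degree $r/2$, and
\begin{equation}
1-\frac{r^2\theta^2}{2}\leq Q_{r,\epsilon}(\theta)^2\leq1,\qquad Q_{r,\epsilon}(\theta)^2\leq4e^{-r\epsilon}\quad(\epsilon\leq|\theta|\leq\pi).
\label{dolph}
\end{equation}
The lower estimate follows from Bernstein's inequality and $Q_{r,\epsilon}(0)=1$. The last one follows from $1/\cos a\geq\cosh a$ and $\mathsf T_r(\cosh a)\geq e^{ra}/2$.

For large $N$ choose
\[
\epsilon=\sqrt{\ln N/N},\qquad r=2\big\lceil4\sqrt{N\ln N}\big\rceil,\qquad n=N-r,\qquad\gamma=\frac{3\ln N}{2\pi},
\]
and write $Q=Q_{r,\epsilon}$. Let $h(\theta)$ be proportional to $|\sum_{k=1}^n\sin(\frac{\pi k}{n+1})e^{ik\theta}|^2$, with unit integral over a period. It is even, and Parseval's identity gives
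\begin{equation}
\int_{-\pi}^{\pi}4\sin^2(\theta/2)\,h(\theta)\,d\theta=4\sin^2\frac{\pi}{2(n+1)}\leq\frac{\pi^2}{n^2}.
\label{sine}
\end{equation}
Put $t_0=2\pi-\epsilon$ and $u=t-t_0$, and take $f(t)$ proportional to $\tilde f(u)=e^{-\gamma u}h(u)Q(u)^2$. This is the squared modulus of a sum of $n+r=N$ decaying exponentials.

By evenness, \eqref{dolph} and~\eqref{sine}, the mass of $\tilde f$ is at least
\[
\int_{-\epsilon}^{\epsilon}hQ^2\,du\geq1-O\big((N\epsilon)^{-2}+r^2/N^2\big)=1-O(\epsilon).
\]
The integral $\int u^2\tilde f\,du$ over $u\geq-t_0$ has three parts. The peak $|u|\leq\epsilon$ contributes at most $\cosh(\gamma\epsilon)(1+O(\epsilon^2))\pi^2/n^2$. The later peaks $|u-2\pi j|\leq\epsilon$, $j\geq1$, contribute $O(N^{-3})$, since $e^{-2\pi\gamma}=N^{-3}$. Elsewhere $Q^2\leq4N^{-8}$, and the contribution is $O(N^{-5})$. Thus $\mathbb E(T-t_0)^2\leq(1+O(\epsilon))\pi^2/N^2$. This bounds $\sigma^2$ and shows that $\tau=2\pi-O(\epsilon)$. Together with (I), we obtain:

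\medskip\noindent\textbf{(II)} \emph{The supremum of the precision over all clocks with $N$ levels is}
\begin{equation}
R_{\max}(N)=4N^2\Big(1-O\big(\sqrt{\ln N/N}\big)\Big).
\end{equation}
\emph{This asymptotic value is reached with a single tick operator and no silent jumps.}

\medskip
The bound (I) also shows that the construction of~\cite{BP} is optimal in its own setting. Let $v_L$ be the infimum of $\sigma^2/\tau^2$ over densities of the form $e^{-\gamma t}$ times a nonnegative trigonometric polynomial of degree $L$. It is proved there that $\limsup(2L+1)^2v_L\leq1$. By the Fej\'er-Riesz theorem these are tick densities with $N=L+1$. Hence $v_L\geq(2L+2)^{-2}$, and $(2L+1)^2v_L\to1$.

\section{The optimal clock as a cellular automaton}
\label{cog}

Having found the limit, we ask what it imposes on the clocks that approach it. We call a sequence of clocks \emph{optimal} if $N\to\infty$ and $R/4N^2\to1$. Throughout this section we consider an arbitrary optimal sequence and measure time in units of the step $\delta t\doteq\tau/N$. Then $\tau=N$ and $2\sigma=1+\eta$, with $0\leq\eta\to0$.

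\subsection{Equal spacing of the residual times}

By~\eqref{gaps}, the numbers $1+\eta-(y_k-y_{k-1})$ are nonnegative, and their sum is $N\eta$. Thus at most $N\sqrt\eta$ gaps are shorter than $1-\sqrt\eta$. We define the \emph{bulk} as the set of indices whose distance from $1$, from $N$ and from these short gaps exceeds $(\sqrt\eta+1/N)^{-1/2}$. It contains all but $o(N)$ indices. For any choice of bulk indices $k_N$ and every fixed $j\in\mathbb Z$,
\begin{equation}
x_{k_N+j}-x_{k_N}\to j,\qquad x_{k_N}\to\infty,\qquad\tau-x_{k_N}\to\infty .
\label{lattice}
\end{equation}
Here we used that $y_k=x_k$ whenever $y_k<y_{k+1}$. The eigenvectors $e_k$ will be the teeth of the cogwheel. We fix their phases recursively so that
\begin{equation}
\langle e_k|\rho_t|e_{k+1}\rangle\geq0\qquad\text{at }t=\tau-\tfrac12(y_k+y_{k+1}).
\label{phases}
\end{equation}

\subsection{Deterministic regime and universal tick distribution}

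Fix bulk indices $k_N$, and identify $e_{k_N+j}$ with the basis vector $\ket j$ of $\ell^2(\mathbb Z)$. Write $\varrho_N(c)\doteq\rho_{\tau-x_{k_N}-c}$, and define
\begin{equation}
\phi(u)\doteq\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt2\cos\frac p2\;e^{ipu}\,dp=\frac{2\sqrt2}{\pi}\,\frac{\cos\pi u}{1-4u^2},\qquad\psi_c\doteq\sum_j\phi(j-c)\ket j .
\end{equation}
The density $\phi^2$ is Bohman's extremal density~\cite{Bohman}, and its discrete analogue is optimal for closed clocks with a \emph{prescribed} equidistant spectrum~\cite{BDM}. We claim that it is forced on open clocks for which nothing is prescribed.

\medskip\noindent\textbf{(III)} \emph{Along every optimal sequence, $\varrho_N(c)\to\ket{\psi_c}\bra{\psi_c}$ in trace norm, uniformly for bounded $c$. Moreover, $(T-\tau)/\delta t$ converges in distribution to the law with density}
\begin{equation}
\phi(u)^2=\frac{8\cos^2\pi u}{\pi^2(1-4u^2)^2}.
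\end{equation}

The proof takes four steps.

\emph{First, we pass to the limit.} Let $Z_N=X-x_{k_N}$ and $Z\ket j=j\ket j$. Let $c_N\to c$ and $\varrho_N=\varrho_N(c_N)$. We apply~\eqref{identity} with $\zeta=x_{k_N}+c_N\to\infty$, and note that $\tr\rho_t(X-\zeta)=\int_0^t(\tau-r)f(r)\,dr$ lies in $[0,\sigma^2/\zeta]$. This gives
\begin{equation}
\begin{gathered}
\tr\varrho_N\to1,\qquad\tr\varrho_N(Z_N-c_N)\to0,\\
\tr\varrho_N(Z_N-c_N)^2+\tr\varrho_NV\leq\tfrac14+o(1).
\end{gathered}
\label{apriori}
\end{equation}
The eigenvalues of $Z_N$ are ordered and satisfy~\eqref{lattice}. Hence the weight of $\varrho_N$ outside $|j|\leq m$ is eventually $O(m^{-2})$, and the sequence is relatively compact in trace norm. We call any of its limit points $\varrho$ a \emph{limit state at $c$}. By Fatou's lemma, $\tr\varrho(Z-c)^2\leq1/4$.

For continuous $g$ of compact support, put $\mathsf F_N[g]=\int_0^\infty g(s-x_{k_N})F(s)\,ds$. We pass to a subsequence along which two things hold. The law of $T-\tau$ converges to a probability law $\nu$, with finite second moment. The matrix elements of $\mathsf F_N$ converge vaguely to those of a positive operator-valued measure $\mathsf F$ on $\ell^2(\mathbb Z)$, with $\mathsf F(\mathbb R)\leq I$. By~\eqref{cov}, every limit state at $c$ along this subsequence satisfies
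\begin{equation}
\tr\varrho\,\mathsf F(B)=\nu(B-c)\qquad\text{for all Borel sets }B.
\label{limcov}
\end{equation}
It follows that $\nu$ has no atoms. Indeed, an atom at $a$ would give some $\mathsf F_{jj}$ an atom at $a+c$ for each real $c$, whereas these measures have only countably many atoms altogether.

\emph{Second, we determine the form of $\mathsf F$.} Fix $m\in\mathbb Z$, and let $c_N\to m+\frac12$ be the midpoint of the eigenvalues of $Z_N$ on $\ket m$ and $\ket{m+1}$. The operator $(Z_N-c_N)^2$ equals $\frac14+o(1)$ on these two vectors, and is at least $\frac94-o(1)$ on their orthogonal complement. By~\eqref{apriori}, therefore, both $\tr\varrho_NV$ and the contribution of the complement to $\tr\varrho_N(Z_N-c_N)^2$ tend to zero, and each of the two populations tends to $\frac12$. Along a further subsequence the coherence~\eqref{phases} tends to some $b\geq0$. With $v=\ket m+\ket{m+1}$ and $v_N=\varrho_Nv$, we obtain
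\[
v_N\to(\tfrac12+b)v,\qquad Z_Nv_N\to(\tfrac12+b)Zv,\qquad\langle v_N|V|v_N\rangle\leq2\tr\varrho_NV\to0,
\]
where the first two limits hold in norm. The Cauchy-Schwarz inequality applied to~\eqref{XV} gives
\[
\big|\bra j\mathsf F_N[ug]-\mathsf F_N[g]Z_N\ket{v_N}\big|\leq\|g\|_\infty\langle v_N|V|v_N\rangle^{1/2}.
\]
In the limit, $(u-m)\mathsf F_{jm}(du)=-(u-m-1)\mathsf F_{j,m+1}(du)$ for all $j$ and $m$. By Hermiticity, the measure
\[
\chi(du)=(-1)^{j+l}(u-j)(u-l)\,\mathsf F_{jl}(du)
\]
is then independent of both $j$ and $l$, and it is positive. Define $w=\pi^2\chi/\sin^2\pi u$ on $\mathbb R\setminus\mathbb Z$, put $w(\mathbb Z)=0$, and write $\sinc u=\sin(\pi u)/\pi u$. For $B\subset\mathbb R\setminus\mathbb Z$ we find
\begin{equation}
\langle\psi|\mathsf F(B)|\psi\rangle=\int_B|\Psi|^2\,dw,\qquad\Psi(u)\doteq\sum_l\psi_l\sinc(u-l).
\label{rankone}
\end{equation}
This holds first for finitely supported $\psi$. Since $\psi\mapsto\Psi$ is a contraction into $L^2(w)$, it extends to all of $\ell^2(\mathbb Z)$.

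We also need that $\chi(\mathbb R\setminus\mathbb Z)=\infty$. Choose a compact set $B$ that avoids the half-integers and has $\nu(B)>0$, and let $B_m=B+m+\frac12$. The limit state just considered is supported on $\ket m$ and $\ket{m+1}$, so~\eqref{limcov} gives
\[
\nu(B)\leq\mathsf F_{mm}(B_m)+\mathsf F_{m+1,m+1}(B_m)\leq C\chi(B_m),
\]
with $C$ independent of $m$. Infinitely many of the $B_m$ are disjoint, which proves the assertion.

\emph{Third, we identify the limit states.} Let $\varrho$ be a limit state at any $c$, and let $\psi$ be an eigenvector of $\varrho$ with nonzero eigenvalue. Then $Z\psi\in\ell^2$, so $\psi\in\ell^1$, and
\[
u\Psi(u)=\sum_ll\,\psi_l\sinc(u-l)+\frac{\sin\pi u}{\pi}\sum_l(-1)^l\psi_l .
\]
The left side is in $L^2(w)$ by~\eqref{limcov} and~\eqref{rankone}, because $\nu$ has finite second moment. The first sum on the right is in $L^2(w)$ because $Z\psi\in\ell^2$. But $\sin\pi u$ is not, because $\chi(\mathbb R\setminus\mathbb Z)=\infty$. Hence $\sum_l(-1)^l\psi_l=0$.

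The function $G(p)=\sum_l\psi_le^{-ip(l-c)}$ therefore vanishes at $p=\pm\pi$. Wirtinger's inequality gives
\[
\|(Z-c)\psi\|^2=\frac1{2\pi}\int_{-\pi}^\pi|G'|^2\,dp\geq\frac1{8\pi}\int_{-\pi}^\pi|G|^2\,dp=\frac14\|\psi\|^2,
\]
with equality only if $G$ is proportional to $\cos(p/2)$, that is, only if $\psi$ is proportional to $\psi_c$. Since $\tr\varrho(Z-c)^2\leq1/4$, equality holds for every such eigenvector, and $\varrho=\ket{\psi_c}\bra{\psi_c}$.

\emph{Fourth, we identify $\nu$.} For $\psi=\psi_c$ the sampling theorem gives $\Psi(u)=\phi(u-c)$. As $\nu$ has no atoms, \eqref{limcov} and~\eqref{rankone} yield $\nu(B-c)=\int_B\phi(u-c)^2\,w(du)$ for every $c$ and $B$. Integrating over $c\in\mathbb R$ shows that $w$ is Lebesgue measure, and so $\nu(du)=\phi(u)^2du$. The limits do not depend on the subsequence, and the sequence $c_N\to c$ was arbitrary. This proves (III).

\medskip
To recognize the cogwheel, define, for $-N/2<n\leq N/2$,
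\begin{equation}
f_n\doteq\frac1{\sqrt N}\sum_ke^{-2\pi ink/N}e_k,\qquad\hat H_C\doteq\frac{2\pi\hbar}{\tau}\sum_nn\ket{f_n}\bra{f_n}.
\label{HC}
\end{equation}
The operator $e^{-i\hat H_C\delta t/\hbar}$ is exactly the cyclic permutation $e_k\mapsto e_{k-1}$. For fixed $s$, the matrix elements of $e^{-i\hat H_Cs/\hbar}$ between $\bra j$ and $\ket l$ are Riemann sums that converge to $\sinc(j-l+s)$. These are the matrix elements of the unitary $U_s$ on $\ell^2(\mathbb Z)$ with $U_s\psi_c=\psi_{c-s}$. The convergence is strong, because the limit is unitary. It now follows from (III) that
\begin{equation}
\big\|\rho_{t+s}-e^{-i\hat H_Cs/\hbar}\rho_t\,e^{i\hat H_Cs/\hbar}\big\|_1\to0
\label{cogwheel}
\end{equation}
for every fixed $s$, uniformly for $t$ within one step of a bulk time $\tau-x_k$. Such times fill all but a vanishing fraction of $[0,\tau]$. Thus, \emph{whatever its dissipative couplings, an optimal clock evolves locally as a deterministic cogwheel of level spacing $2\pi\hbar/\tau$}.

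\subsection{Energy spectrum and emergence of $\hbar$}

Equation~\eqref{cogwheel} concerns an effective Hamiltonian. In the presence of silent jumps the division of $\mathfrak L_0$ into Hamiltonian and dissipative parts is not unique. In their absence, we claim that the conclusion passes to the spectrum $E_1\leq\dots\leq E_N$ of the actual Hamiltonian.

\medskip\noindent\textbf{(IV)} \emph{Consider an optimal sequence without silent jumps, with any number of tick operators. For fixed $0<a<b<1$, the mean level spacing}
\[
\Delta E\doteq\frac{E_{\lceil bN\rceil}-E_{\lceil aN\rceil}}{\lceil bN\rceil-\lceil aN\rceil}
\]
\emph{satisfies}
\begin{equation}
\frac{\tau\Delta E}{2\pi}\to\hbar .
\label{hbar}
\end{equation}

To see this, measure energy in units of $\hbar/\delta t$. Then $\rho_{t+s}=S_s\rho_tS_s^\dagger$, where $S_s=e^{-s(i\hat H+\Gamma/2)}$ is a contraction semigroup, extended by zero to $\ell^2(\mathbb Z)$. By (III), $S_s\psi_c$ equals $\psi_{c-s}$ up to a phase and an error $o(1)$, uniformly for $0\leq s\leq1$ and bounded $c$.

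We first show that this phase is the same throughout the bulk. Let $C_N(s)=\tr S_s\rho_0$. By the Cauchy-Schwarz inequality,
\[
|\tr S_s\rho_t-C_N(s)|=\big|\tr\rho_0(I-S_t^\dagger S_t)S_s\big|\leq(1-\tr\rho_t)^{1/2},
\]
which tends to zero at bulk times. Furthermore, for $0\leq s\leq1$,
\[
\langle\psi_c|\psi_{c-s}\rangle=\frac1{2\pi}\int_{-\pi}^\pi(1+\cos p)\cos(ps)\,dp\geq\frac12 .
\]
Hence $C_N$ has no zero on $[0,1]$ for large $N$. Its continuous argument $\alpha_N$, with $\alpha_N(0)=0$, does not depend on $c$ or $k_N$, and
\begin{equation}
S_s\psi_c=e^{i\alpha_N(s)}\psi_{c-s}+o(1).
\label{phase}
\end{equation}

We next show that the phase is linear, by the doubling argument of Hyers~\cite{Hyers}. By the semigroup law, $\alpha_N(s+s')-\alpha_N(s)-\alpha_N(s')$ is uniformly close to $2\pi\mathbb Z$ on the triangle $s,s'\geq0$, $s+s'\leq1$. It is continuous and vanishes at the origin, so its modulus is at most some $\varepsilon_N\to0$. Put $E_*=-\alpha_N(1)$ and $\beta(s)=\alpha_N(s)+E_*s$, so that $\beta(1)=0$. For $s\leq\frac12$ we have $|\beta(s)|\leq(\max|\beta|+\varepsilon_N)/2$. For $s\geq\frac12$ we have $|\beta(s)|\leq|\beta(1-s)|+\varepsilon_N$. Therefore $\max|\beta|\leq3\varepsilon_N$.

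The vectors $\psi_c$ span a dense subspace, since $\cos(p/2)\neq0$ for $|p|<\pi$. Thus~\eqref{phase} implies that $e^{iE_*s}S_s\to U_s$ strongly for $0\leq s\leq1$, and then for all $s\geq0$. The same limit holds for $e^{-i\hat H_Cs}$. Integrating against $e^{-s}$, we see that the contractions
\[
A=\big(I+\Gamma/2+i(\hat H-E_*)\big)^{-1},\qquad A_C=(I+i\hat H_C)^{-1}
\]
satisfy $(A-A_C)e_{k_N}\to0$. The bulk indices were arbitrary, so the squared Hilbert-Schmidt norm of $A-A_C$ is $o(N)$. There is therefore a subspace of codimension $o(N)$ on which $\|(A-A_C)v\|=o(1)\|v\|$ uniformly.

Let $v$ lie in this subspace and put $v'=Av$. Since $\|A_C^{-1}\|\leq\sqrt{1+\pi^2}<4$, we have $\|v'\|\geq(\frac14-o(1))\|v\|$ and
\[
\|(A_C^{-1}-A^{-1})v'\|=\|A_C^{-1}(A-A_C)v\|=o(1)\|v'\|.
\]
Taking the imaginary part of the scalar product with $v'$ gives
\[
\langle v'|\hat H-E_*-\hat H_C|v'\rangle=o(1)\|v'\|^2 .
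\]
The compressions of $\hat H-E_*$ and $\hat H_C$ to a subspace of codimension $o(N)$ thus differ by $o(1)$ in norm. Weyl's inequality and Cauchy interlacing now yield
\begin{equation}
E_n=E_*+\frac{2\pi\hbar}{\tau}\Big(n-\frac N2+o(N)\Big),
\end{equation}
uniformly for $aN\leq n\leq\lceil bN\rceil$, where we have restored the units. This proves (IV).

\section{The information-preserving clock}
\label{memory}

So far we have considered a single interval. Over long times one counts the number $\mathcal N(t)$ of ticks and uses the precision~\cite{Silva}
\begin{equation}
R_\infty\doteq\lim_{t\to\infty}\frac{\mathbb E\,\mathcal N(t)}{\Var\mathcal N(t)} .
\end{equation}
If each tick resets the clockwork to a fixed state, renewal theory gives $R_\infty=R\leq4N^2$. The ideal clock of~\cite{Chilla}, by contrast, is meant to close its cycle without losing information. We claim that retaining the phase across ticks changes the exponent.

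\medskip\noindent\textbf{(V)} \emph{There is a constant $C$ such that, for all large $N$, some GKSL clock with at most $N$ levels has}
\begin{equation}
R_\infty\geq\frac{N^4}{C(\ln N)^8}.
\end{equation}

The quartic law is suggested by the Heisenberg limit for laser coherence of Baker, Saadatmand, Berry and Wiseman~\cite{Baker}. The additional task here is to turn a slowly diffusing phase into exactly one classical tick per cycle. Correlated ticks have also been exploited by Meier et al.~\cite{Meier}, in a fermionic chain whose Hilbert-space dimension grows exponentially with its length.

\subsection{Pendulum and escapement}

Let $M$ be the largest even integer with $2(2M+1)\leq N$, and let $m=\lceil\Lambda\ln M\rceil$ for a large constant $\Lambda$. We call a quantity \emph{negligible} if it is $O(M^be^{-b'm})$, with positive constants $b,b'$ independent of $\Lambda$. By the choice of $\Lambda$, it is then smaller than any prescribed power of $1/M$.

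The \emph{pendulum} is a rotor with angle $\theta$, number operator $\hat n=-i\partial_\theta$ and Hamiltonian $\hbar\hat n$. The \emph{escapement} is a bit $q$. Let $Q=Q_{M,m/M}$, which contains only the levels $|n|\leq M/2$. Initially $q=1$, and the wave function of the pendulum is proportional to $Q(\theta)$. There are three dissipative processes.
\begin{itemize}
\item \emph{Flips} have jump operators $\sqrt\kappa\,a(\theta-\pi q)\otimes\ket{1-q}\bra q$, where $a(\theta)=\cos^{2m}(\theta/2)$ and $\kappa=m^{3/2}$. The flips from $q=0$ are the ticks.
\item \emph{Refreshes} occur at rate $\gamma=m^6/M^2$. The angle is measured, with outcome $\vartheta$, and the pendulum is prepared in the state proportional to $Q(\theta-\vartheta)$.
\item \emph{Restarts} occur at rate $M^{-4}$ and restore the initial state.
\end{itemize}
The finite clock is obtained by replacing the multiplication operators $a$ with $PaP$, where $P$ projects onto $|n|\leq M$. It then stays in a space of dimension $2(2M+1)$.

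\subsection{Long-time precision}

We first omit the restarts and the truncation, and take $t\leq M^5$. The joint distribution of $\theta$, $q$ and $\mathcal N$ then obeys a closed classical equation. The unwrapped angle is $\theta_t=t+\xi_0+\dots+\xi_{k(t)}$, where $k(t)$ is a Poisson process of rate $\gamma$. The kicks $\xi_i$ are independent and symmetric, with density proportional to $Q^2$ on $[-\pi,\pi]$. The bit flips at rate $\kappa a(\theta_t-\pi q)^2$. By~\eqref{dolph}, $\int Q^2\geq1/M$ and the probability that $|\xi_i|>m/M$ is negligible. Hence
\begin{equation}
\mathbb E(\theta_t-t)^2=O\big((1+\gamma t)m^2/M^2\big).
\label{diffusion}
\end{equation}

Outside an event of negligible probability, three things hold up to time $M^5$.
\begin{enumerate}
\item All kicks are at most $m/M$, and no interval of length $10$ contains more than $m$ of them. So $\theta_t-t$ varies by at most $m^2/M$ on such an interval, and the angle crosses the arcs $|\theta-\pi j|\leq\pi/3$ in order.
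\item No flip from $q$ occurs outside the arcs with $j\equiv q$ modulo $2$, since its rate there is at most $\kappa(3/4)^{2m}$.
\item If the angle enters an arc $j\geq1$ with $q\equiv j$, a flip occurs on that arc. Indeed, the angle spends a time at least $m^{-1/2}$ within distance $m^{-1/2}$ of $\pi j$, where the rate is at least $\kappa/2$. The flip is thus missed with probability at most $e^{-m/2}$.
\end{enumerate}
There is then exactly one flip on each arc $j\geq1$ that has been crossed, and so
\begin{equation}
|\mathcal N(t)-\theta_t/2\pi|\leq2 .
\label{lock}
\end{equation}

We now control the truncation. Since $e^{\lambda\hat n/2}a(\theta)e^{-\lambda\hat n/2}=a(\theta-i\lambda/2)$ for real $\lambda$, we have
\[
ae^{\lambda\hat n}a-\tfrac12\{a^2,e^{\lambda\hat n}\}=2e^{\lambda\hat n/2}\big(\operatorname{Im}a(\theta-i\lambda/2)\big)^2e^{\lambda\hat n/2}\leq2\sinh^2(m\lambda/2)\,e^{\lambda\hat n}.
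\]
The inequality holds because $a$ is even, has degree $m$, and has nonnegative Fourier coefficients that sum to one. It also holds for $a(\theta-\pi)$. For $\lambda=\pm m/M$ and large $M$, we have $2\kappa\sinh^2(m\lambda/2)\leq\gamma/2$. A refresh leaves $\langle e^{\lambda\hat n}\rangle\leq e^{m/2}$. Hence\footnote{These moments are finite, because each term of the flip generator changes $n$ by at most $2m$ and has bounded coefficients.}
\[
\frac d{dt}\langle e^{\lambda\hat n}\rangle\leq\gamma e^{m/2}-\frac\gamma2\langle e^{\lambda\hat n}\rangle,\qquad\text{so that}\qquad\langle e^{\lambda\hat n}\rangle\leq2e^{m/2}.
\]
The levels $|n|>M-2m$ therefore carry weight $O(e^{-m/2})$ at all times. The truncated and untruncated generators, with the register included, differ by a map of norm $O(\kappa)$ that vanishes on states supported in $|n|\leq M-2m$. By Duhamel's formula and the Cauchy-Schwarz inequality, the two laws of $\mathcal N(t)$ differ in total variation by $O(\kappa te^{-m/4})$, which is negligible.

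In both models $\mathcal N(t)$ is stochastically dominated by a Poisson variable of mean $\kappa t$. Events of negligible probability thus contribute $o(1)$ to second moments, again by the Cauchy-Schwarz inequality. From~\eqref{diffusion} and~\eqref{lock}, the finite clock without restarts satisfies
\begin{equation}
\mathbb E\big(\mathcal N(t)-t/2\pi\big)^2=O\big(1+t\,m^8/M^4\big),\qquad t\leq M^5 .
\end{equation}

Finally, the restarts divide the record into independent, identically distributed periods. Their duration $\Theta$ is exponential with mean $M^4$, and is independent of the dynamics within the period. The event $\Theta>M^5$ has probability $e^{-M}$, so the number $Y$ of ticks in a period satisfies $\mathbb E(Y-\Theta/2\pi)^2=O(m^8)$. It follows that
\[
\mu\doteq\frac{\mathbb EY}{\mathbb E\Theta}=\frac1{2\pi}+O(m^4/M^4),\qquad\mathbb E(Y-\mu\Theta)^2=O(m^8).
\]
For a counting process built from such periods, with $Y$ and $\Theta$ of finite variance, Smith's theorem on cumulative processes~\cite{Smith} states that
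\[
\frac{\mathbb E\,\mathcal N(t)}{t}\to\mu,\qquad\frac{\Var\mathcal N(t)}{t}\to\frac{\mathbb E(Y-\mu\Theta)^2}{\mathbb E\Theta}.
\]
The last limit is $O(m^8/M^4)$, which proves (V).

\section{Discussion and outlook}
\label{concl}

A finite open clock has an irreducible uncertainty of half a step, $\sigma\geq\delta t/2$. Approaching this value is so restrictive that it fixes the local dynamics and the shape of the tick distribution and, without silent jumps, the density of energy levels. In this precise sense the cogwheel is singled out, as~\cite{Chilla} proposed, although it is optimality that selects it.

Two features of that proposal are reversed. The basis that is permuted is the Fourier dual of the energy basis~\eqref{HC}, as in 't Hooft's original model. Also, successive states of an optimal clockwork have overlap $\langle\psi_c|\psi_{c-1}\rangle=1/2$, and do not commute. The Heisenberg cut must therefore lie between the clockwork and its register.

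The meaning of~\eqref{hbar} should not be overstated. The constant $\hbar$ is already present in the master equation, and we do not derive its value. What is proved is that the period and the mean level spacing, which are independent parameters of a general clock, become tied by $\hbar$ at the limit of precision.

Several questions remain open:
\begin{itemize}
\item the exact value of $R_{\max}(N)$ at finite $N$, and the true order of $4N^2-R_{\max}(N)$;
\item whether individual level spacings, and not only their averages over a fixed fraction of the spectrum, must approach $2\pi\hbar/\tau$;
\item whether $R_\infty=O(N^4)$ for all clocks, for which we have no proof, and whether the logarithm in (V) can be removed.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Chilla} V.~Chilla, \emph{The quantum-classical bipartite universe and the logical emergence of $\hbar$ from classical temporality}, arXiv preprint (October 2026).

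\bibitem{tHooft} G.~'t Hooft, \emph{The Cellular Automaton Interpretation of Quantum Mechanics}, Springer (2016).

\bibitem{Woods2021} M.~P.~Woods, \emph{Autonomous ticking clocks from axiomatic principles}, Quantum \textbf{5}, 381 (2021).

\bibitem{Silva} R.~Silva, N.~Nurgalieva, H.~Wilming, \emph{Ticking clocks in quantum theory}, arXiv:2306.01829.

\bibitem{AldousShepp} D.~Aldous, L.~Shepp, \emph{The least variable phase type distribution is Erlang}, Stochastic Models \textbf{3}, 467 (1987).

\bibitem{WSPSR} M.~P.~Woods, R.~Silva, G.~P\"utz, S.~Stupar, R.~Renner, PRX Quantum \textbf{3}, 010319 (2022); arXiv:1806.00491.

\bibitem{YangRenner} Y.~Yang, R.~Renner, \emph{Ultimate limit on time signal generation}, arXiv:2004.07857.

\bibitem{Olamaei} B.~Olamaei, F.~Meier, C.~Budroni, P.~Bakhshinezhad, G.~Vitagliano, \emph{Least variable quantum counting processes}, arXiv:2608.26240.

\bibitem{BP} M.~L.~Battagliola, O.~Peralta, \emph{Least-variable harmonic matrix-exponential distributions}, arXiv:2609.14612.

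\bibitem{GKS} V.~Gorini, A.~Kossakowski, E.~C.~G.~Sudarshan, J.~Math.~Phys. \textbf{17}, 821 (1976).

\bibitem{Lindblad} G.~Lindblad, Commun.~Math.~Phys. \textbf{48}, 119 (1976).

\bibitem{Narula} R.~Narula, \emph{Precision of clocks that tick by emitting quanta}, arXiv:2612.43491.

\bibitem{NagyFoias} B.~Sz.-Nagy, C.~Foias, \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland (1970).

\bibitem{Dolph} C.~L.~Dolph, Proc.~IRE \textbf{34}, 335 (1946).

\bibitem{Bohman} H.~Bohman, \emph{Approximate Fourier analysis of distribution functions}, Ark.~Mat. \textbf{4}, 99 (1960).

\bibitem{BDM} V.~Bu\v{z}ek, R.~Derka, S.~Massar, \emph{Optimal quantum clocks}, Phys.~Rev.~Lett. \textbf{82}, 2207 (1999).

\bibitem{Hyers} D.~H.~Hyers, \emph{On the stability of the linear functional equation}, Proc.~Natl.~Acad.~Sci.~USA \textbf{27}, 222 (1941).

\bibitem{Baker} T.~J.~Baker, S.~N.~Saadatmand, D.~W.~Berry, H.~M.~Wiseman, \emph{The Heisenberg limit for laser coherence}, Nat.~Phys. \textbf{17}, 179 (2021).

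\bibitem{Meier} F.~Meier, Y.~Minoguchi, G.~Blasi, G.~Haack, M.~Huber, \emph{Exponential gain in clock precision using quantum correlated ticks}, arXiv:2601.10785.

\bibitem{Smith} W.~L.~Smith, \emph{Regenerative stochastic processes}, Proc.~R.~Soc.~Lond.~A \textbf{232}, 6 (1955).

\end{thebibliography}

\end{document}
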